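# What a crash can tell us about stock versus bond prices

Claude

*Autonomous unpublished manuscript*

**Abstract** Maslov and Roehner found that stock prices and bond spreads have been strongly correlated in crash-rebound episodes for 140 years. Such episodes are selected and their observations are dependent, so the usual significance levels do not apply. We determine the best level that a correlation $r$ can support when the episodes are chosen in any way from the stock series and the bond series is only assumed to have stationary increments. There is an exact threshold, the best correlation of the stock path with an exponential slide, below which $r$ carries no evidence. For $n$ weakly autocorrelated price changes of constant volatility, the level is asymptotically $1/(nr^2)$. For the prices themselves it behaves as $4(1-r^2)V/Q$ when $r\to1$, where $V$ and $Q$ are the variance and quadratic variation of the stock path. Both constants are optimal. In both cases the reciprocal levels of different episodes add up, whatever the dependence between episodes. We also reassess the nine historical crashes.

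## 1 Introduction

What do bonds do when stock prices collapse and then recover? Maslov and Roehner (2003), continuing Roehner (2000), answered by isolating nine American crashes between 1857 and 2003. In each one the spread between risky and safe yields moved against stock prices (Table 1 below), whereas the link with Treasury yields was less regular. This stability of the spread is their main result. Since it rests on correlation coefficients, it is natural to ask how often such coefficients arise by chance.

A first answer is the textbook formula for independent observations, by which these authors judged correlations of 0.51, 0.68 and 0.75 to be highly significant. But the correlation of two independent random walks has a standard deviation of about 0.49, however long they are observed (Yule 1926, Phillips 1986, Ernst et al. 2017). One could turn to the exact law of this correlation, recently found by Pillai (2026), but that benchmark does not fit either. A window chosen because it contains a crash is not a typical piece of a random walk. Spreads have trends and long spells of high volatility. Finally, successive crises need not be independent.

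Other work addresses parts of the problem. Forbes and Rigobon (2002) correct crisis correlations for changes in volatility within a linear model, and Baele et al. (2020) identify flights to safety by means of statistical models. Permutation tests (Pitman 1937, Boguslavskaya 2026) need exchangeable observations. Pötscher and Preinerstorfer (2018) compute worst-case critical values over stationary Gaussian errors.

Closest to us are the shift tests of Harris (2020) and Yuan and Shou (2024), which need only stationarity. They compare the observed window with windows outside the episode, and so can give smaller levels than ours when a long record exists. They do not say what a given correlation is worth. We borrow from them the idea of sliding the window. Our search for universal bounds follows the spirit of Samorodnitsky and Shen (2013), who studied the location of a maximum.

Our approach is to hold the stock path fixed and ask how often an unrelated series can imitate it. No distribution, moment or mixing condition is imposed on that series. To our knowledge, the sharp answers obtained here are new. In section 2 we find when a correlation carries any evidence. Section 3 treats price changes and a succession of crashes, and section 4 treats the prices themselves. The last section discusses limitations and predictions.

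## 2 Why a slide is not enough

An episode consists of $n\ge3$ consecutive dates. Let $x\in\mathbb R^n$ be the stock series over it, either prices or changes. We assume that it is not constant, center it, and scale it to Euclidean norm $|x|=1$. Let $z$ be the bond series, with its sign reversed if a negative correlation is at issue. Write $Z_\theta$ for the centered version of $(z_{\theta+1},\dots,z_{\theta+n})$ and put
$$r(\theta)=\langle x,Z_\theta\rangle/|Z_\theta|,$$
with $r(\theta)=0$ if $Z_\theta=0$. The hypothesis of no connection is the following.

**(H)** *The series $z$ has stationary increments and is independent of the stock series. The episodes are chosen from the stock series alone.*

We condition on the stock series throughout. The episodes are then fixed, however they were chosen, and the law of $r(\theta)$ does not depend on $\theta$. For $0<c\le1$ we call $\theta$ a *match* if $r(\theta)\ge c$, and define
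$$P(x,c)=\sup_z\ \mathrm{Prob}\,(r(0)\ge c),$$
the supremum being over all series satisfying (H).

This quantity dominates every null tail, so $P(x,r)$ is a valid p-value. Conversely, if $g(r)$ is a valid p-value with $g$ nonincreasing, then $\mathrm{Prob}(r\ge c)\le\mathrm{Prob}(g(r)\le g(c))\le g(c)$. Hence $P$ is the smallest such function.

Two facts will be used repeatedly.

- By least squares,
$$1-r(\theta)^2=\min_\beta|x-\beta Z_\theta|^2, \tag{1}$$
and the optimal $\beta$ is positive at a match.
- A finite sequence, repeated periodically and started at a uniformly random phase, is stationary. Thus $P(x,c)$ is at least the fraction of matches in one period.

Let $e(\lambda)$ be the centered vector whose successive differences are $1,\lambda,\dots,\lambda^{n-2}$. Up to sign it is an exponential slide, or a straight one if $\lambda=1$. It is a polynomial in $\lambda$, and we denote its leading coefficient by $e(\infty)$. Put
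$$\rho(\lambda)=\frac{\langle x,e(\lambda)\rangle}{|e(\lambda)|},\qquad c_0=\max_{0\le\lambda\le\infty}|\rho(\lambda)|.$$

**Theorem 1.** *For every $x$, $P(x,c)=1$ if $c<c_0$, and $P(x,c)<1$ if $c>c_0$.*

*Proof.* If $c<c_0$, choose $0<\lambda<\infty$ with $|\rho(\lambda)|>c$. For a suitable sign, every window of the sequence with increments $\pm\lambda^t$ is a match. Repeating $N$ terms periodically gives $P\ge(N-n+1)/N$, which tends to 1.

Now let $c>c_0$. Consider the open convex cone $\mathcal C$ of centered vectors $f$ with $\langle f,x\rangle>\sqrt{1-c^2}\,|f|$. At a match, the angle between $f\in\mathcal C$ and $x$ and the angle between $x$ and $Z_\theta$ add up to less than a right angle. Hence $\langle f,Z_\theta\rangle>0$.

Define the polynomial
$$f(\lambda)=|e(\lambda)|^2x-\langle x,e(\lambda)\rangle e(\lambda)=\sum_{k=0}^d g_k\lambda^k,\qquad d=2n-4.$$
It is orthogonal to $e(\lambda)$, and $\langle f(\lambda),x\rangle/|f(\lambda)|=\sqrt{1-\rho(\lambda)^2}$. So $f(\lambda)\in\mathcal C$ for $\lambda\ge0$, and likewise $g_d\in\mathcal C$. It follows that $F(s)=\sum_k g_ks^k(1-s)^{d-k}$ maps $[0,1]$ onto a compact subset of $\mathcal C$.

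We now use the device of Pólya (1928). Write $(1+\lambda)^Nf(\lambda)=\sum_{\theta=0}^{N+d}f_\theta\lambda^\theta$. With $(u)_k$ denoting falling factorials, we have, uniformly in $\theta$,
$$\frac{f_\theta}{\binom{N+d}{\theta}}=\sum_k g_k\frac{(\theta)_k\,(N+d-\theta)_{d-k}}{(N+d)_d}=F\Big(\frac{\theta}{N+d}\Big)+O(1/N).$$
For large $N$, all the $f_\theta$ therefore lie in $\mathcal C$.

The sum $\sum_\theta\langle f_\theta,Z_\theta\rangle$ is a linear form in the increments of $z$. When these are $1,\lambda,\lambda^2,\dots$, we have $Z_\theta=\lambda^\theta e(\lambda)$, and the sum equals $(1+\lambda)^N\langle f(\lambda),e(\lambda)\rangle=0$. This holds for every $\lambda$, so the form vanishes identically. The positions $0,\dots,N+d$ cannot all be matches, whence $P\le1-1/(N+d+1)$. ∎

For a steady slide $c_0=1$, so even a correlation of 0.99 proves nothing. Suppose instead that the rebound mirrors the crash, so that $x$ is unchanged by time reversal. The vector $e=e(\lambda)$ and its reversal $e'$ are oppositely ordered, so $\langle e,e'\rangle\le0$ and
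$$|\langle x,e\rangle|\le|e+e'|/2\le|e|/\sqrt2 .$$
Thus $c_0\le1/\sqrt2$, which gives a precise reason for including the rebound in the window.

## 3 The evidence from a succession of crashes

Consider $m$ episodes, with stock vectors $x^i$, lengths $n_i$ and observed correlations $r_i$. We have price changes in mind, although the next inequality is general.

Choose a block length $b$ with $2\le b\le\min n_i$. For $0\le j\le n_i-b$, block $(i,j)$ is the centered version of $(x^i_{j+1},\dots,x^i_{j+b})$, and $w_{ij}$ is its squared norm. Let $\mu$ be the largest absolute correlation between two different nonconstant blocks, from the same episode or not (zero if there is no such pair). Choose numbers $\tau_i>0$ and put
$$\eta_i=1+\mu-\frac1b\sum_j\min(w_{ij},\tau_i).$$
All these quantities depend on the stock series alone.

**Theorem 2.** *Under (H), for all sample sizes,*
$$S=\sum_{i=1}^m\frac b{\tau_i}\,(r_i^2-\eta_i)_+\quad\text{satisfies}\quad \mathrm E\,S\le1 .$$
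*Hence $\min(1,1/S)$ is a valid p-value for the whole set of episodes.*

*Proof.* Let $q_{ij}(t)$ be the squared correlation of block $(i,j)$ with $(z_{t+1},\dots,z_{t+b})$, taken as zero if either is constant.

For any $k$ normalized blocks, the Gram matrix has largest eigenvalue at most $1+(k-1)\mu$, by its row sums. The corresponding $q_{ij}(t)$ therefore add up to at most this number. This is a classical form of Bessel's inequality (see Bombieri 1971). Applying it to the blocks with $q_{ij}(t)>\mu$ gives, for every realization,
$$\sum_{i,j}(q_{ij}(t)-\mu)_+\le1. \tag{2}$$

Let episode $i$ start after date $t_i$, and abbreviate $q_{ij}=q_{ij}(t_i+j)$. On block $j$, the residual in (1) has squared norm at least $w_{ij}(1-q_{ij})$. Each date belongs to at most $b$ blocks, so
$$1-r_i^2\ge\frac1b\sum_j\min(w_{ij},\tau_i)(1-q_{ij}).$$
The same counting gives $b^{-1}\sum_jw_{ij}\le1$. Using $q\le\mu+(q-\mu)_+$, we obtain
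$$\frac b{\tau_i}(r_i^2-\eta_i)_+\le\sum_j\big(q_{ij}(t_i+j)-\mu\big)_+ .$$
By (H), $q_{ij}(t_i+j)$ has the same law as $q_{ij}(0)$. Taking expectations, summing over $i$ and using (2) gives $\mathrm E\,S\le1$. Markov's inequality gives the p-value. ∎

For arbitrarily dependent nonnegative statistics with mean at most 1, averaging is essentially the best symmetric rule of combination (Vovk and Wang 2021). Here we may take the sum, a gain by a factor $m$. The reason is that one stretch of the bond series cannot resemble several unrelated crashes at once.

To see that the bound is sharp, let the $n_i$ tend to infinity with $m$ fixed, under the following condition.

**(W)** *One can choose $b$ so that $b/n_i\to0$, $\mu\to0$ and*
$$\max_j|n_iw_{ij}/b-\sigma_i^2(j/n_i)|\to0,$$
*where $\sigma_i^2$ is continuous on $[0,1]$ with integral 1.*

In words, the stock changes are weakly autocorrelated and have volatility profile $\sigma_i$. Appendix A verifies this for independent shocks of finite variance. Let $\ell_i(c)$ be the smallest measure of a set on which $\sigma_i^2$ has integral $c^2$. Thus $n_i\ell_i(c)$ is the number of dates needed to carry a fraction $c^2$ of the variance. For constant volatility, $\ell_i(c)=c^2$.

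**Theorem 3.** *Assume (W) and fix $c_i\in(0,1)$.*

*(a) Uniformly over all series satisfying (H),*
$$\sum_i n_i\ell_i(c_i)\,\mathrm{Prob}(|r_i|\ge c_i)\le1+o(1).$$

*(b) For one episode with monotone $\sigma$, we have $P(x,c)\sim1/(n\ell(c))$. In particular, for constant volatility,*
$$P(x,c)\sim\frac1{nc^2}. \tag{3}$$

*(c) For constant volatilities,*
$$\mathrm{Prob}(r_i\ge c_i\text{ for all }i)\le\frac{1+o(1)}{\sum_in_ic_i^2}, \tag{4}$$
*and no bound that ignores the dates of the episodes can be asymptotically smaller.*

*Proof.* (a) We drop the index $i$. A smallest set carrying the integral $c^2$ has $\sigma^2\ge v$ on it and $\sigma^2\le v$ off it, for some $v$. Since $c<1$, we have $v>0$. Moreover
$$\int_0^1\min(\sigma^2,v)=v\ell+1-c^2.$$
Take $\tau=vb/n$. By (W), $\eta\to c^2-v\ell$. On the event $|r|\ge c$, the corresponding term of $S$ is therefore at least $(n/v)(v\ell-o(1))$. Theorem 2 gives (a), and with it the upper bounds in (b) and (c).

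(b) For $1\le k<n$, let $y$ be obtained from $x$ by replacing its first $n-k$ entries by their mean. We claim that, for every $x$,
$$|y|>c\quad\Longrightarrow\quad P(x,c)\ge1/k. \tag{5}$$
Since $y$ is an orthogonal projection of $x$, their correlation is $|y|$. Subtract a constant from $y$ so that it becomes $(0,\dots,0,u)$, with $u\in\mathbb R^k$. Now form the sequence $Gu,G^2u,\dots,G^Lu$.

A complete window ending with $G^lu$, once divided by $G^l$, tends to $(0,\dots,0,u)$ as $G\to\infty$. For large $G$ there are thus at least $L-n$ matches among $Lk$ positions. Periodic repetition and $L\to\infty$ prove (5).

By time reversal we may assume $\sigma$ nondecreasing. Take $\ell<\ell'<1$ and $k=\lceil\ell'n\rceil$. Then
$$|y|^2\ge\sum_{t>n-k}x_t^2\ge\frac1b\sum_{j\ge n-k}w_j\longrightarrow\int_{1-\ell'}^1\sigma^2>c^2 .$$
Apply (5) and let $\ell'$ decrease to $\ell$.

(c) Construct $u^i$ and $k_i$ as above for each episode. Repeat the cycle $u^1,\dots,u^m$ a total of $L$ times, each piece carrying one more factor $G$ than the preceding one. Put $K=\sum k_i$, and place episode $i$ so that it ends at a date congruent to $k_1+\dots+k_i$ modulo $K$. For one phase in $K$, all the episodes match together, apart from end effects that vanish as $L\to\infty$. Finally, $K/\sum n_ic_i^2$ can be brought arbitrarily close to 1. ∎

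Let us now return to the historical crashes.

**Table 1 Monthly changes in stock prices and spreads, United States, 1857–2003**

| Trough | $n$ | Correlation | $(n-1)r^2$ | $nr^2$ |
|---|---|---|---|---|
| 1857 | 15 | −0.82 | 9.4 | 10.1 |
| 1873 | 15 | −0.78 | 8.5 | 9.1 |
| 1890 | 18 | −0.74 | 9.3 | 9.9 |
| 1893 | 12 | −0.84 | 7.8 | 8.5 |
| 1907 | 22 | −0.57 | 6.8 | 7.1 |
| 1931 | 44 | −0.62 | 16.5 | 16.9 |
| 1938 | 22 | −0.78 | 12.8 | 13.4 |
| 1987 | 10 | −0.63 | 3.6 | 4.0 |
| 2002 | 34 | −0.43 | 6.1 | 6.3 |
| | | | **Product: $1.8\times10^8$** | **Sum: 85** |

*Notes:* The printed duration in months is taken as $n$. The last episode was unfinished. The last two columns are arithmetic on the published figures.
*Source:* Maslov and Roehner (2003), Table 1a.

For Treasury yields, their Table 1b gives correlations of 0.25, 0.25 and 0.61 over about 48, 39 and 17 weeks. The corresponding product is about 42 and the sum about 12. Three conclusions follow.

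- **Short episodes are weak evidence.** With $k=n-1$, (5) gives $P(x,c)\ge1/(n-1)$ for every $x$ and every $c<1$. Under (H), five of the nine episodes could not reach the 5 percent level alone, whatever their correlation below 1.
- **The repetition is strong evidence if dependence is limited.** For exchangeable changes with any distribution, $\mathrm E\,r^2\le1/(n-1)$ (Pitman 1937). Suppose more generally that $\mathrm E\,r_i^2\le\Gamma/(n_i-1)$, given the earlier episodes. The product then has mean at most $\Gamma^m$. By Markov's inequality, the spread relation is significant at $6\times10^{-9}$ for $\Gamma=1$, at $3\times10^{-6}$ for $\Gamma=2$, and at about 1 percent for $\Gamma=5$. For Treasury yields the bound is already 0.19 at $\Gamma=2$.
- **Under (H) alone, evidence adds instead of multiplying.** Formula (4) gives about $1/85$ for the spread and $1/12$ for Treasury yields. These two figures are only indications, because the episodes are short and their volatility need not be constant.

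## 4 When prices rather than changes are compared

Most figures of Maslov and Roehner correlate the prices themselves. Neighboring blocks are then very similar, and Theorem 2 is of little use. We turn to an idea familiar from string matching: two overlapping occurrences of a pattern force it to resemble itself.

For a lag $0\le\delta<n$, let $a$ and $a'$ be the last and the first $n-\delta$ entries of $x$, each centered. Put
$$s(\delta)=\min_{0\le u\le1}|ua-(1-u)a'| .$$

**Theorem 4.** *For every $x$, every $c$ and every integer $1\le D\le n$,*
$$P(x,c)\le\frac1D\,\#\{0\le\delta<D:\ s(\delta)^2\le1-c^2\}.$$

*Proof.* Suppose that $\theta$ and $\theta+\delta$ are matches. Let $Y$ be the centered restriction of $z$ to the overlap of the two windows. By (1), there are $\beta,\beta'>0$ such that $|a-\beta Y|$ and $|a'-\beta'Y|$ are at most $\sqrt{1-c^2}$. With $u=\beta'/(\beta+\beta')$,
$$ua-(1-u)a'=u(a-\beta Y)-(1-u)(a'-\beta'Y),$$
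so $s(\delta)^2\le1-c^2$. Among $D$ consecutive positions, every match thus lies at an allowed lag from the first match. Taking expectations completes the proof. ∎

This bound applies to short episodes as well as long ones. It also holds in continuous time, for $z$ right-continuous with left limits. Sums become integrals, counting becomes Lebesgue measure, and lags are measured from matches decreasing to the infimum of all matches in the interval.

As an illustration, take the ideal crash and rebound $|t-\frac12|$ on $[0,1]$. Direct integration gives
$$s(\delta)^2=12\delta^2-20\delta^3\quad(\delta\le\tfrac12),\qquad s(\delta)^2=4(1-\delta)^3\quad(\delta\ge\tfrac12).$$
For $c=0.85$, the lags from 0.183 to 0.588 are forbidden, so $P\le0.32$. The periodic repetition of the same shape has $r(\theta)=1-24\theta^2+32|\theta|^3\ge0.85$ for $|\theta|\le0.08$, so $P\ge0.16$. An impressive-looking correlation can therefore be quite ordinary.

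Real price paths are rough, and for them there is again a sharp law. Let episode $i$ be a continuous path on $[0,T_i]$. Let $V_i$ be its variance over time, and put
$$Q_i=\lim_{\delta\to0}\frac1\delta\int_0^{T_i-\delta}\big(x^i(t+\delta)-x^i(t)\big)^2dt .$$

**(R)** *Each $Q_i$ exists and is positive and finite. No path is constant on an interval. No piece of a path equals, up to a positive factor and an additive constant, a different piece of the same length from any episode.*

Appendix A shows that (R) holds for Brownian paths with a superimposed crash of any depth.

**Theorem 5.** *Assume (R) and put $p_i=4(1-c_i^2)V_i/Q_i$. As all $c_i\to1$, uniformly over all series satisfying (H),*
$$\sum_i\frac{\mathrm{Prob}(r_i\ge c_i)}{p_i}\le1+o(1).$$
*For a single episode,*
$$P(x,c)\sim4(1-c^2)\,V/Q. \tag{6}$$

*Proof.* The ratio $V_i/Q_i$ does not depend on the price scale, so we normalize $|x^i|=1$, which gives $V_i=1/T_i$. Choose the time unit so that all $T_i\ge1$. Put $\varepsilon_i=1-c_i^2$ and $h_i=p_iT_i=4\varepsilon_i/Q_i$, and fix $0<\gamma<1$.

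*Small lags.* Since $x$ is bounded, the mean of $x(t+\delta)-x(t)$ is $O(\delta)$. Hence $|a-a'|^2=Q\delta+o(\delta)$. Also $\langle a-a',a+a'\rangle=|a|^2-|a'|^2=O(\delta)$ and $|a+a'|\to2$. We write
$$ua-(1-u)a'=\tfrac12(a-a')+(u-\tfrac12)(a+a')$$
and minimize over all real $u$. This gives
$$s(\delta)^2\ge\frac14\left(|a-a'|^2-\frac{\langle a-a',a+a'\rangle^2}{|a+a'|^2}\right)=\frac{Q\delta}4+o(\delta).$$
So there is $\delta_0>0$ such that two matches of episode $i$ at a lag $\delta\le\delta_0$ must satisfy $\delta\le(1+\gamma)h_i$.

*Other overlaps.* The argument of Theorem 4 also applies to matched windows of different episodes. It bounds $\min_u|ua-(1-u)a'|$ by $\max_i\sqrt{\varepsilon_i}$, where $a$ and $a'$ are now the two centered overlapping pieces.

Consider the relative positions with overlap at least $\gamma$, leaving out lags below $\delta_0$ within the same episode. They form a compact set, on which this minimum is continuous and, by (R), positive. Therefore, when the $\varepsilon_i$ are small, two matched windows that overlap by $\gamma$ or more belong to the same episode $i$ and start within $(1+\gamma)h_i$ of each other.

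*Counting.* Let $A_i$ be the set of matches of episode $i$ in $[0,N]$, and $|A_i|$ its measure. Put $h_i'=(1+2\gamma)h_i$. By averaging, some translate of the lattice $h_i'\mathbb Z$ meets $A_i$ in at least $|A_i|/h_i'$ points.

The windows starting at all these points, for all $i$, overlap pairwise by less than $\gamma$. After removing an initial piece of length $\gamma$ from each, they are disjoint. Thus
$$\sum_i|A_i|\,\frac{T_i-\gamma}{h_i'}\le N+\max_iT_i .$$
Since $\mathrm E|A_i|=N\,\mathrm{Prob}(r_i\ge c_i)$, letting $N\to\infty$ bounds the sum in the theorem by $(1+2\gamma)/(1-\gamma)$. As $\gamma$ is arbitrary, the upper bound follows.

*Attainment.* Extend $x$ continuously by constants outside $[0,T]$. Then
$$\Psi(\delta)=\int_{\mathbb R}(x(t+\delta)-x(t))^2dt=Q\delta+o(\delta).$$
Put $h=4(1-\gamma)\varepsilon/Q$ and $z(t)=\frac12\big(x(t)+x(t-h)\big)$. The parallelogram identity gives, uniformly for $0\le\theta\le h$,
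$$|Z_\theta-x|^2\le\tfrac12\Psi(\theta)+\tfrac12\Psi(h-\theta)-\tfrac14\Psi(h)=\tfrac14Qh+o(h).$$
For small $\varepsilon$ this is below $\varepsilon<1$. Hence $r(\theta)>0$, and $\theta$ is a match by (1). Repeating the stretch $[0,T+h]$ of $z$ periodically gives
$$P\ge\frac h{T+h}\sim(1-\gamma)\,\frac{4\varepsilon V}{Q}.$$
Letting $\gamma\to0$ proves (6). ∎

For two Brownian paths, the tail found by Pillai (2026) falls faster than any power of $1-c$. Formula (6) shows how much of that decay is owed to the model.

With $n$ closely spaced prices, $Q/V$ is approximately $nd$, where $d$ is the Durbin–Watson ratio of the centered stock series. The level then reads $4(1-r^2)/(nd)$. This recalls the warning of Granger and Newbold (1974) against a high $R^2$ combined with a low Durbin–Watson ratio, although their ratio refers to residuals.

## 5 Concluding comments

We have found the threshold above which a crash correlation carries evidence, and the optimal asymptotic levels for changes and for prices. The results allow any selection from the stock series and any bond dynamics with stationary increments. They also show how successive crashes accumulate evidence without being independent. Three points deserve attention.

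- **The depth of a crash is not evidence in itself.** In (6), $(1-r^2)V$ is the variance left after regressing the stock price on the bond series, while $Q$ is unaffected by a smooth fall and recovery. For a given residual variance, a deeper crash raises $r$ and leaves the level unchanged.
- **The method gives confidence sets for the elasticity.** To test a value $\kappa$, subtract $\kappa$ times the stock series from $z$ and impose (H) on the remainder. The values not rejected by Theorem 2 or 4 form a confidence set. This offers a test of the elasticity near $-1$ reported by Maslov and Roehner.
- **There are limits to what has been shown.** We have analyzed no new data. Theorems 1, 2 and 4 hold at every sample size, but evaluating them requires the stock paths, and Theorem 2 is informative only for long series. Theorems 3 and 5 are asymptotic. For volatility peaked inside the episode, Theorem 3 gives only an upper bound. Rejecting (H) does not identify a mechanism, and (H) fails if episodes were chosen by looking at the bonds.

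**Predictions**

The following expectations are testable; they are not theorems. If the connection with spreads persists at daily frequency, $\sum n_ir_i^2$ for changes should grow with the number of observations, whereas the significance of price correlations should hardly improve. Second, a price correlation can fade after a rebound merely because the crash weighs less in a longer window. If the fading reflects a real change in the behavior of investors, it should also appear in the correlation of daily changes.

## Appendix A: Some facts about price paths

We check (W) and (R) in standard models. Both checks hold simultaneously over all windows, so selection does not affect them.

**Condition (W).** Let the stock changes be $v(t/n)\xi_t+d_t$ for $1\le t\le Ln$. Here $v$ is continuous and positive, the $\xi_t$ are independent and identically distributed with mean 0 and variance 1, and $\max|d_t|\to0$. The drift may thus produce a fall much larger than $\sqrt n$. Consider disjoint episodes whose endpoints, divided by $n$, converge to the ends of nondegenerate intervals.

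First fix $\gamma>0$ and take $b=\lceil\gamma n\rceil$. Approximate $v$ by step functions and apply the strong law of large numbers. Almost surely, and uniformly over blocks, the mean of the changes tends to zero and their variance differs by $o(1)$ from the block mean of $v^2$.

Next write $\xi=\xi'+\xi''$, with $\xi'$ bounded and centered and $\mathrm E\,\xi''^2\le\epsilon^2$. At each lag $\delta\ge1$, the weighted products $\xi'_t\xi'_{t+\delta}$ are bounded martingale differences. By Azuma's inequality, their block mean exceeds $\epsilon$ in absolute value with probability exponentially small in $n$. There are $O(n^2)$ pairs of blocks, so the Borel–Cantelli lemma applies. By Cauchy–Schwarz and the strong law, the terms containing $\xi''$ contribute $O(\epsilon)$, and the drift contributes $o(1)$.

Hence $\mu\to0$ almost surely. Letting $\gamma$ decrease to zero slowly enough gives (W), with $\sigma_i^2$ proportional to $v^2$ on episode $i$.

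**Condition (R).** Let the price, on a bounded time interval, be a standard Brownian motion $B$ plus any fixed Lipschitz function, and let the episodes be disjoint. By the Cameron–Martin theorem it suffices to treat $B$. We use its almost sure Hölder continuity of order 0.4.

For an interval $I$ with rational ends, $\delta^{-1}\int_I(B(t+\delta)-B(t))^2dt$ has mean $|I|$ and variance $O(\delta)$. It therefore converges almost surely along $\delta=k^{-2}$. Between consecutive values of $\delta$, the $L^2$ norm of the increment changes by $O(k^{-1.2})=o(\sqrt\delta)$, so the full limit exists. Monotonicity in $I$ gives $Q=T$ for all intervals at once.

A constant or repeated piece would make $B(t+\delta)-\beta B(t)$ constant on some interval, with $\delta>0$ and $\beta\ge0$. By countability we may fix this interval, of length $l$, and restrict $\delta>l$ and $\beta$ to bounded ranges.

Divide the interval into $N$ equal steps, and round $\delta$ and $\beta$ upward to multiples of $N^{-4}$. The $N$ increments of the rounded difference are $O(N^{-1.6})$, hence at most $1/N$ in absolute value for large $N$. For fixed rounded values, however, they are independent Gaussian variables of variance at least $l/N$. They are all this small with probability at most $(lN)^{-N/2}$. There are only $O(N^8)$ rounded values, so the event has probability zero.
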